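\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\AKh}{\operatorname{AKh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\Lc}{\llcorner}
\newcommand{\uj}{\underline{j}}

\begin{document}

\title[Positive braids, Khovanov homology and Garside theory]{Positive braids, Khovanov homology and Garside theory on any number of strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first four columns and three lowest rows of the Khovanov homology table of a closed positive $3$-braid are known to follow one of ten patterns. We show that finiteness of this kind holds for any fixed number of strands, columns and rows. The pattern is decided by the short subwords of the braid word, and the part of the table that they control grows with the Garside infimum at an optimal rate. In particular, the first $O(\log c)$ columns for a positive braid with $c$ crossings can be computed in polynomial time. In the opposite direction, we prove that the annular Khovanov homology of the first $n^5$ powers of an $n$-braid decides whether it is conjugate to a positive braid and, if it is not, gives its summit infimum.
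\end{abstract}

\maketitle

\section{Introduction}

Khovanov homology \cite{Kh} assigns to an oriented link $L$ a family of abelian groups $H^{i,j}(L)$ which categorifies the Jones polynomial. These groups are usually displayed in a table, with a column for each homological degree $i$ and a row for each quantum degree $j$. If $L$ is the closure of a positive $n$-braid of length $l$, the table starts at the column $i=0$ and at the row $\uj=l-n$. The groups with $i<a$ or $j<\uj+2b$ form its \emph{$\Lc_{a,b}$-shape}. We compare the shapes of two links after aligning their lowest rows.

Del Valle V\'ilchez, Gonz\'alez-Meneses and Silvero \cite{DGS} proved that closed positive $3$-braids have only ten $\Lc_{4,3}$-shapes. They also showed that each full twist $\Delta^2$ in the Garside normal form determines four more columns and three more rows. Their proof rests on the classification of conjugacy classes of $3$-braids. It is natural to ask whether these phenomena are peculiar to three strands and to the first few degrees. Our first result says that they are not. A \emph{subword} of a word is obtained by deleting any set of its letters.

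\begin{theorem}\label{th:main}
Let $n\geq2$ and $k\geq1$, and let $x,y$ be positive $n$-braid words with the same subwords of length at most $k$. For every $m\geq0$, the closures of $\Delta^{2m}x$ and $\Delta^{2m}y$ have the same
\[
\Lc_{\,2(n-1)m+k,\; nm+\lfloor k/2\rfloor+1}\text{-shape}.
\]
In particular, for all $n,a,b$ there are only finitely many $\Lc_{a,b}$-shapes of closed positive $n$-braids. Moreover, the $i$-th column of any such link is generated by at most $2^n(2n-2)^i$ elements.
\end{theorem}

Thus, for fixed $n$ and $k$, a single finite list of words $y$ serves all values of the infimum. For $n=3$, $k=4$ and infimum $p$, we get the $\Lc_{4\lfloor p/2\rfloor+4,\,3\lfloor p/2\rfloor+3}$-shape, which is exactly the range of \cite{DGS}. The number of columns in the theorem is optimal up to one, for all $n$, $k$ and $m$ (Remark~\ref{rem:sharp}).

Earlier work treats few strands, few degrees, or infinite braids. Sch\"utz \cite{Sch} described the Khovanov homology of closed $3$-braids. For any number of strands, Sto\v si\'c \cite{St} treated degree one and Cheng \cite{Ch} degree two. Rozansky \cite{Ro} and Islambouli and Willis \cite{IW} showed that the complexes of suitable infinite positive braids converge to categorified Jones--Wenzl projectors. Kelom\"aki and Sch\"utz \cite{KS} bounded the rank of the $i$-th column by $2\binom{c}{i}$ for connected positive diagrams with $c$ crossings. They also found positive $4$-braids for which growth of this order occurs at the \emph{right} end of the table. By Theorem~\ref{th:main}, at the left end neither the ranks nor the orders of the torsion can grow with $c$. The same holds beyond braids.

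\begin{corollary}\label{cor:adequate}
Fix $s$ and $k$. Among $A$-adequate diagrams whose all-$A$ state has at most $s$ circles, the first $k$ columns of Khovanov homology take only finitely many values, up to a shift of the gradings. This applies in particular to positive diagrams with at most $s$ Seifert circles.
\end{corollary}

It is observed in \cite{DGS} that the table of a closed $3$-braid retains part of its Garside structure. We prove a converse of this kind for arbitrary braids, using annular Khovanov homology $\AKh^{i,j,f}$ with coefficients in $\F$ \cite{APS}. Here $f$ is the annular degree. For $\beta\in\B_n$ with exponent sum $\operatorname{wr}(\beta)$, put
\[
\kappa(\beta)=\min\{\,j-i \mid \AKh^{i,j,n-2}(\widehat\beta)\neq0\,\}-\operatorname{wr}(\beta)-(n-2).
\]

\begin{theorem}\label{th:detect}
Let $n\geq2$. A braid $\beta\in\B_n$ is conjugate to a positive braid if and only if $\kappa(\beta^m)\geq-1$ for all $1\leq m\leq n^5$. If it is not, then its summit infimum is
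\[
{\inf}_s(\beta)=\min_{1\leq m\leq n^5}\left\lfloor \frac{\kappa(\beta^m)}{m}\right\rfloor .
\]
\end{theorem}

Applying this to $\Delta^{-2p}\beta$ with $p$ large, and then to its inverse, gives the summit infimum and supremum of any braid. Annular Khovanov homology was known to detect the trivial braid \cite{BG}. The infimum of a braid itself can be read from the Lawrence--Krammer representation \cite{Kr} and from the categorical action of Khovanov and Seidel \cite{BT,LQ}. The difficulty in Theorem~\ref{th:detect} is that closing up a braid takes a trace, in which the extreme terms may cancel.

Przytycki and Silvero \cite{PS} conjectured that the Khovanov homology of closed braids on a fixed number of strands can be computed in polynomial time. We do not settle this conjecture. It is proved in \cite{KS} for $3$-braids, and for a fixed number of extreme columns on any fixed number of strands. For positive braids we can let the number of columns grow.

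\begin{proposition}\label{prop:complexity}
Fix $n$, and let $w$ be a positive $n$-braid word of length $c$.
\begin{enumerate}
\item The first $k$ columns of the integral Khovanov homology of $\widehat w$ can be computed in time $O(c)+2^{O(k)}$.
\item Over a fixed finite field, the first $2(n-1)m+k$ columns for the closure of $\Delta^{2m}w$ can be computed in time $O(c)+(m+1)^{O(1)}2^{O(k)}$.
\end{enumerate}
\end{proposition}

The proof of Theorem~\ref{th:main} replaces the cube of resolutions by a complex with one term for each distinct subword. This reduction is due to Maltoni \cite{Ma} for Rouquier complexes, and Li \cite{Li} used it to compute three extreme degrees of triply graded homology. We include a direct proof of the version we need. We then combine it with a theorem of Simon on subwords and with the action of the full twist on caps. For Theorem~\ref{th:detect}, we identify the extreme part of annular homology with the trace of a bimodule over a preprojective algebra. We then show that a bimodule which is not nilpotent has a small power with non-zero trace.

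Sections~\ref{sec:garside} and~\ref{sec:khovanov} collect the background on braids and on Khovanov homology. Section~\ref{sec:subword} constructs the subword complex. Theorem~\ref{th:main}, Corollary~\ref{cor:adequate} and Proposition~\ref{prop:complexity} are proved in Section~\ref{sec:shapes}, and Theorem~\ref{th:detect} in Section~\ref{sec:detect}.

\section{Garside structure and subwords}\label{sec:garside}

Let $\sigma_1,\dots,\sigma_{n-1}$ be the Artin generators of $\B_n$, and let $\Delta=\Delta_n$ be the half twist. Its square is central. The \emph{infimum} $\inf(\beta)$ is the largest $p$ for which $\Delta^{-p}\beta$ is positive. The \emph{summit infimum} $\inf_s(\beta)$ is the largest infimum of a conjugate of $\beta$. So $\beta$ is conjugate to a positive braid exactly when $\inf_s(\beta)\geq0$.

The infimum is superadditive, so the limit $t_{\inf}(\beta)=\lim_m\inf(\beta^m)/m$ exists. It is a conjugacy invariant, and $t_{\inf}(\beta^m)=m\,t_{\inf}(\beta)$ for $m\geq1$.

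\begin{theorem}[Lee and Lee, see {\cite[Prop.~2.10]{LL}}]\label{th:LL}
The number $t_{\inf}(\beta)$ is rational with denominator at most $\binom n2$, and $\inf_s(\beta)=\lfloor t_{\inf}(\beta)\rfloor$.
\end{theorem}

A \emph{syllable} of a positive word is a maximal block of equal letters. We write $x\sim_k y$ if the words $x$ and $y$ have the same subwords of length at most $k$. For fixed $n$ and $k$, this relation has finitely many classes.

\begin{theorem}[Simon, see {\cite[Th.~6.2.6]{Lo}}]\label{th:simon}
If $x\sim_ky$, then $x$ and $y$ are subwords of a word $z$ with $z\sim_kx$.
\end{theorem}

Every word lying between $x$ and $z$ in the subword order is in the same class. Hence equivalent words are connected, within their class, by insertions and deletions of single letters.

\section{Some background on Khovanov homology}\label{sec:khovanov}

\subsection{Complexes of tangles}
We work in Bar-Natan's category of crossingless tangles and dotted cobordisms over $\mathbb Z$ \cite{BN1,BN2}. A dot is denoted by $X$, and $X^2=0$. Products of tangles are read from bottom to top, and $e_i$ is the Temperley--Lieb tangle. The symbols $t$ and $q$ raise the homological and quantum degrees by one. We normalize a crossing as
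\[
\br{\sigma_i}=\bigl(1\longrightarrow qt\,e_i\bigr),
\]
where the map is the saddle. For a positive word $w$, let $\br w$ be the product of these complexes. Its closure computes $H^{i,j}(\widehat w)$, and $j-\uj$ is the quantum degree plus $n$.

With this normalization, a pair of crossings removable by a second Reidemeister move contributes a factor $qt$, and
\begin{equation}\label{eq:R1}
e_i\br{\sigma_i}\simeq q^2t\,e_i\simeq\br{\sigma_i}e_i .
\end{equation}

A closed loop can be traded for the factor $q\oplus q^{-1}$, so we may take all terms to be shifts of loopless tangles. The \emph{level} of a term $q^st^ha$, with $a$ loopless, is $s-h$. A complex has \emph{level at least $\lambda$} if it is homotopy equivalent to one all of whose terms do.

\begin{lemma}\label{lem:twist}
Let $a$ be a loopless crossingless tangle.
\begin{enumerate}
\item Multiplying $a$ on either side by the complex of a positive word gives a complex of level at least $0$ in non-negative homological degrees. If $a$ is not an identity tangle, neither is any of its terms.
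\item Let $a\neq1$ have $n$ ends at the top and at the bottom. Write $a=\cap\, a'$, where $\cap$ is a cap joining two adjacent bottom points. Then
\[
\br{\Delta_n^{2m}}\,a\simeq q^{2nm}t^{2(n-1)m}\,\cap\,\br{\Delta_{n-2}^{2m}}\,a'.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $a$ joins its top points $i$ and $i+1$, then $a\br{\sigma_i}\simeq q^2t\,a$. Otherwise $ae_i$ is loopless, and both terms of $a\br{\sigma_i}$ have level $0$. A complex is an iterated cone of its terms, so (1) follows by induction.

For (2), pull the cap through one full twist. This removes $2(n-2)$ pairs of crossings by second Reidemeister moves, and two kinks as in \eqref{eq:R1}. The total shift is $q^{2n}t^{2(n-1)}$.
\end{proof}

\subsection{The next-to-top annular degree}
In this subsection the coefficients are $\F$. Consider the quiver with vertices $0,\dots,n-1$ and one arrow in each direction between consecutive vertices. The reverse of an arrow $a$ is denoted by $\bar a$. The Khovanov--Seidel algebra $A$ \cite{KhS} is the quotient of its path algebra in which:
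\begin{itemize}
\item two consecutive steps in the same direction give zero;
\item the loop of length two at the vertex $0$ is zero;
\item the two loops of length two at any interior vertex are equal.
\end{itemize}
Let $\epsilon_i$ be the idempotent at the vertex $i$. For $i\geq1$, let $X_i$ be the non-zero loop of length two there. Each arrow has quantum degree $-1$, and all paths of length three vanish.

For $i,j\geq1$ put $B_{ij}=q\,A\epsilon_i\otimes\epsilon_jA$. The generators $\sigma_i$ and $\sigma_i^{-1}$ are represented by the complexes of bimodules
\[
A\longrightarrow qt\,B_{ii},\qquad q^{-1}t^{-1}B_{ii}\longrightarrow A.
\]
Their tensor products over $A$ give a complex $F_\beta$ for each braid $\beta$, well defined up to homotopy \cite{KhS}. It has one term $A$, in degree $0$, and its other terms are shifts of the $B_{ij}$.

Let $\Tr(M)=M/[A,M]$, applied term by term to complexes. Then $\Tr(B_{ij})=q\,\epsilon_jA\epsilon_i$, and $\Tr(A)$ is spanned by the idempotents. Put $\epsilon=\epsilon_1+\dots+\epsilon_{n-1}$. We call the quantum degree minus the homological degree the \emph{weight}. We use the following two results, stated in our conventions.

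\begin{theorem}[{\cite[Th.~5.1]{AGW}}]\label{th:AGW}
The homology of $\Tr(F_\beta)$ in bidegree $(i,j)$ is the group $\AKh^{i,\,j+\operatorname{wr}(\beta)+n-2,\,n-2}(\widehat\beta)$. In particular, its lowest weight is $\kappa(\beta)$.
\end{theorem}

\begin{theorem}[{\cite[Prop.~3.1]{BT}}]\label{th:BT}
The lowest weight in the homology of $\epsilon F_\beta\epsilon$ is $\inf(\beta)-2$.
\end{theorem}

In the orientation used here, Brav and Thomas prove Theorem~\ref{th:BT} for inverses of positive braids. The general case follows because $\Delta^2$ acts on each module $A\epsilon_i$, $i\geq1$, by the shift $q^{2n}t^{2n-2}$. The statement does not depend on the ground field, by the description of these complexes by curves in \cite{KhS}.

\section{The subword complex}\label{sec:subword}

Let $v=\sigma_{i_1}^{a_1}\cdots\sigma_{i_r}^{a_r}$ be a positive word of length $h$ with $r$ syllables. Put
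\[
e_v=q^ht^h\,e_{i_1}^{a_1}\cdots e_{i_r}^{a_r},\qquad E_v=q^{2h-r}t^h\,e_{i_1}\cdots e_{i_r}.
\]
The tangle $e_v$ is obtained from $E_v$ by adding $h-r$ circles. Their births define a split injection $b_v\colon E_v\to e_v$.

Suppose that $v'$ is obtained from $v$ by inserting one letter. The positions of $v'$ whose deletion gives $v$ form a syllable, say the positions $s+1,\dots,s+a$. We define $\partial_{v,v'}\colon E_v\to E_{v'}$ as follows.
\begin{itemize}
\item If $a=1$, it is $(-1)^s$ times the saddle which creates the new factor. When the new letter is inserted inside a syllable of $v$, the saddle is preceded by the birth $e_j\to e_je_j$ on that factor.
\item If $a\geq2$, it is $(-1)^s\bigl(X_-+(-1)^{a-1}X_+\bigr)$. Here $X_-$ and $X_+$ are dots on the lower and upper arcs of the factor corresponding to the syllable.
\end{itemize}
For a positive word $w$, let $\Sub(w)=\bigoplus_vE_v$, where $v$ runs over the distinct subwords of $w$. Equip it with the maps $\partial_{v,v'}$, which do not depend on $w$.

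The cube $\br w$ has one copy of $e_v$ for each embedding of $v$ in $w$. Let $\Phi_w\colon\Sub(w)\to\br w$ send $E_v$ by $b_v$ to every one of these copies. The next result is the analogue for tangles of the main theorem of \cite{Ma}.

\begin{proposition}\label{prop:subword}
$\Sub(w)$ is a complex, and $\Phi_w$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
Fix an embedding of $v'$ in $w$. The component of $d\Phi_w$ from $E_v$ to that copy of $e_{v'}$ is
\[
\sum_{u=1}^a(-1)^{s+u-1}S_u\,b_v,
\]
where $S_u$ is the saddle at the position $s+u$. For $a=1$ this is $b_{v'}\partial_{v,v'}$ by definition.

For $a\geq2$, let $X_0,\dots,X_a$ be dots on the lower arc, the $a-1$ circles and the upper arc of the syllable in $e_{v'}$. Neck cutting gives $S_ub_v=(X_{u-1}+X_u)b_{v'}$. The sum telescopes to $b_{v'}\partial_{v,v'}$. Hence $d\Phi_w=\Phi_w\partial$. Since $\Phi_w$ is a split injection in each degree, $\partial^2=0$.

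We prove that $\Phi_w$ is an equivalence by induction on the length of $w$. Let $\sigma=\sigma_i$. The map $\Phi_{w\sigma}$ factors through $\Phi_w\otimes1$, by a split injective chain map
\[
\Psi\colon\Sub(w\sigma)\longrightarrow\Sub(w)\br\sigma .
\]
It suffices to show that the cokernel of $\Psi$ is contractible.

Write each subword as $v_0\sigma^a$, where $v_0$ does not end in $\sigma$. The map $\Psi$ preserves $v_0$, and each component of a differential either preserves $v_0$ or lengthens it. Filter by the length of $v_0$. Up to sign, the graded piece of $\Psi$ indexed by $v_0$ is $E_{v_0}$ times
\[
\Sub(\sigma^{c+1})\longrightarrow\Sub(\sigma^c)\br\sigma,
\]
where $c$ is the largest exponent such that $v_0\sigma^c$ is a subword of $w$.

The target has terms $E_{\sigma^a}$ and $E_{\sigma^a}e_i$ for $0\leq a\leq c$. For $a\geq1$, the second of these has a circle, so it splits into an undotted and a dotted summand. The cokernel is identified with the sum, over $1\leq a\leq c$, of $E_{\sigma^a}$ and the dotted summand of $E_{\sigma^a}e_i$. The differential maps the first to the second by $\pm1$. Gaussian elimination, in increasing order of $a$, cancels all these terms.
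\end{proof}

\begin{remark}\label{rem:natural}
Let $y$ be obtained from $x$ by deleting a letter. Giving that crossing its identity resolution defines a projection $\br x\to\br y$. Under the maps $\Phi$, it corresponds to the projection $\Sub(x)\to\Sub(y)$ which kills $E_v$ whenever $v$ is not a subword of $y$.
\end{remark}

\section{The $\Lc$-shapes of closed positive braids}\label{sec:shapes}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:simon}, we may assume that $x=x'\sigma_ux''$ and $y=x'x''$. The kernel of $\br x\to\br y$ is
\[
K=qt\,\br{x'}\,e_u\,\br{x''}.
\]
Let $C$ be the closure of $\br{\Delta^{2m}}K$. After aligning the lowest rows, we have a long exact sequence
\begin{equation}\label{eq:les}
H^i(C)\longrightarrow H^i(\widehat{\Delta^{2m}x})\longrightarrow H^i(\widehat{\Delta^{2m}y})\longrightarrow H^{i+1}(C).
\end{equation}
We bound the support of $H(C)$ in two ways.

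By Proposition~\ref{prop:subword} and Remark~\ref{rem:natural}, $K$ is equivalent to the subcomplex of $\Sub(x)$ given by those $v$ that are not subwords of $y$. They all have length greater than $k$, and none of the tangles $E_v$ is the identity. By Lemma~\ref{lem:twist}, $H(C)$ is supported in
\begin{equation}\label{eq:ibound}
i\geq 2(n-1)m+k+1.
\end{equation}

Next, $\br{x'}$ has level at least $0$. Multiplying a loopless tangle by $e_u$ creates at most one loop and never gives the identity. By Lemma~\ref{lem:twist}(1), $K$ has level at least $-1$ and no identity terms. By Lemma~\ref{lem:twist}(2), $\br{\Delta^{2m}}K$ has level at least $2m-1$ and no identity terms. The closure of a loopless tangle other than the identity has at most $n-1$ circles. Hence on $H(C)$ we have
\[
j-\uj\;\geq\; i+(2m-1)-(n-1)+n\;=\;i+2m\;\geq\;2nm+k+1 .
\]
So the middle map of \eqref{eq:les} is an isomorphism when $i<2(n-1)m+k$, and also when $j-\uj\leq2nm+k$. This is the asserted shape.

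Finiteness follows by taking $m=0$ and $k=\max\{a,2b\}$. Finally, there are at most $(n-1)^i$ words $v$ of length $i$, and the closure of each $E_v$ has at most $n+i$ circles. So the closure of $\Sub(w)$ has rank at most $2^n(2n-2)^i$ in degree $i$.
\end{proof}

\begin{remark}\label{rem:sharp}
Take $x=\sigma_1^{k+1}$ and $y=\sigma_1^k$, so that $K\simeq q^{2k+1}t^{k+1}e_1$. Then $H(C)$ is a shift of the homology of the split union of an unknot and the closure of $\Delta_{n-2}^{2m}$. Its lowest row is a single $\mathbb Z$, in degree $i=2(n-1)m+k+1$. By \eqref{eq:les}, the two tables differ in that degree or in the previous one. Thus Theorem~\ref{th:main} fails if two more columns are included.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:adequate}]
Draw the all-$A$ state in the sphere, with a chord for each crossing. By adequacy, every chord joins two different circles. A complementary region with $b$ boundary circles contains at most $3b$ classes of parallel chords, so there are at most $6s$ classes in all. Enclose the classes in disjoint rectangles, each with two opposite sides on circles. Foliate each rectangle by arcs, so that the chords are interior leaves.

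Concatenate leaves across the circles into maximal arcs. The complementary regions form a tree, and no leaf returns to the circle where it starts. So a maximal arc meets each circle at most once. Cut along the maximal arcs through the corners of the rectangles; after a small perturbation, these contain no chord. This leaves $O(s^2)$ strips. Each strip is crossed by at most $s$ parallel arcs of circles, and its chords join consecutive arcs. It is therefore a box containing a positive braid word, and there are no crossings outside the boxes.

Up to homeomorphism, there are finitely many crossingless diagrams with this many boxes and at most $s$ state circles. For each of them, the Khovanov complex is, up to a shift, the planar composite of the complexes $\Sub(w)$ of the boxes. Its part in degrees at most $k$ depends only on the $\sim_k$-classes of the words. By adequacy, degree $0$ is the first non-zero column.
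\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:complexity}]
In time $O(c)$, record for each position of $w$ the next occurrence of each generator. With this table, the subwords of length at most $k$ can be listed in time $2^{O(k)}$. They determine the quotient $\Sub^{\leq k}(w)$ of $\Sub(w)$ formed by the terms of degree at most $k$. Its closure has rank $2^{O(k)}$ and bounded matrix entries. Smith normal forms can be computed in polynomial time \cite{KB}, which proves (1).

For (2), the terms of $\Sub(w)$ of degree greater than $k$ are not identities. As in \eqref{eq:ibound}, the required columns are those of the closure of $\br{\Delta^{2m}}\Sub^{\leq k}(w)$.

Let $a_n(m)$ be the least number of loopless terms in a complex equivalent to $\br{\Delta_n^{2m}}$. The complex $\br{\Delta_n^2}$ has exactly one identity term. Lemma~\ref{lem:twist}(2) therefore gives
\[
a_n(m+1)\leq a_n(m)+C_n\,a_{n-2}(m)
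\]
for a constant $C_n$. So $a_n(m)$ is polynomially bounded. Over a field, adding one crossing at a time and cancelling all invertible entries \cite{BN2} produces at each step a complex with the least number of terms. Over a finite field, this computes a model of $\br{\Delta^{2m}}$ in polynomial time. It remains to multiply by $\Sub^{\leq k}(w)$, close up and take homology.
\end{proof}

\section{Detecting the summit infimum}\label{sec:detect}

Throughout this section the coefficients are $\F$.

\subsection{The lowest layer of a braid}
A bimodule map between two of the $B_{ij}$ sends the generator $\epsilon_i\otimes\epsilon_j$ to a sum of elements $p\otimes p'$, where $p$ and $p'$ are paths. If their total length is zero, the map is an isomorphism. Cancel all such components in $F_\beta$, and call the result $F$.

As before, the term $q^st^hB_{ij}$ has level $s-h$. A component of total length $d\geq1$ raises the level by $d-1$. Let $\mu+1$ be the lowest level of such a term of $F$, with $\mu=\infty$ if there is none. Let $N=\bigoplus N_{ij}$ be the vector space spanned by the generators of the terms of that level.

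Let $\Pi$ be the preprojective algebra of type $A_{n-1}$. It has vertices $1,\dots,n-1$ and an arrow in each direction between consecutive vertices. Its relations say that the loops of length two at each vertex add up to zero. We denote by $J$ the ideal generated by the arrows.

\begin{lemma}\label{lem:layer}
Suppose that $\mu\leq-2$. Then $N$ is a $\Pi$-bimodule. Write $N^m$ for its $m$-th tensor power over $\Pi$. For every $m\geq1$:
\begin{enumerate}
\item The complex $\Tr(F^{\otimes m})$ has weights at least $m\mu$. Its homology in weight $m\mu$ is $N^m/[\Pi,N^m]$.
\item The complex $\epsilon F^{\otimes m}\epsilon$ has weights at least $m\mu-2$. Its homology in weight $m\mu-2$ is $N^m/(JN^m+N^mJ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The part of the differential between terms of the lowest level has the form
\[
v\longmapsto\sum_a a\,(L_av)+\sum_a(R_av)\,a .
\]
Here $a$ runs over the arrows between the vertices $1,\dots,n-1$, and $L_a$, $R_a$ are operators on $N$.

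The term $A$ does not map to a term of the lowest level. Indeed, that level is negative, so the image of $1$ would have total length at most one. No such non-zero element of $B_{ij}$ commutes with all the loops $X_u$. Hence the lowest-level part of $d^2=0$ reads
\[
\sum_aL_{\bar a}L_a=0,\qquad \sum_aR_{\bar a}R_a=0,\qquad L_aR_b=R_bL_a .
\]
So the operators $L_a$ and $R_a$ define commuting left and right actions of $\Pi$.

Consider first the summands of $\Tr(F^{\otimes m})$ that involve no factor $A$. They have a basis of cyclic expressions $v_1p_1\cdots v_mp_m$. Here the $v_u$ are generators of terms, of levels $\lambda_u\geq\mu+1$, and the $p_u$ are paths. The weight of such an expression is
\[
\sum_{u=1}^m\bigl(\lambda_u+1-\operatorname{length}(p_u)\bigr)\geq m\mu .
\]
A summand with only $m'<m$ factors other than $A$ has weights at least $m'\mu\geq m\mu+2$. The differential lowers the weight by one, so these summands do not affect the homology in weight $m\mu$.

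The expressions of weight $m\mu$ are those with every $v_u$ in $N$ and every $p_u$ a loop $X$. They are all cycles. Those of weight $m\mu+1$ are of two kinds.
\begin{itemize}
\item One $v_u$ has the next level, and all paths are loops. This is a cycle, because $X$ kills all paths of positive length.
\item All $v_u$ lie in $N$, one path is an arrow $a$, and the others are loops. The differential replaces $v_u\,a\,v_{u+1}$ by
\[
(R_{\bar a}v_u)\,X\,v_{u+1}+v_u\,X\,(L_{\bar a}v_{u+1}).
\]
\end{itemize}
These are exactly the relations of the cyclic tensor power of $N$ over $\Pi$, which proves (1).

For (2), use the expressions $p_0v_1p_1\cdots v_mp_m$. The additional path lowers the minimal weight by two. The same computation applies, and an arrow in place of $p_0$ or $p_m$ gives the relations $JN^m$ or $N^mJ$.
\end{proof}

\begin{corollary}\label{cor:lower}
Every braid satisfies $\kappa(\beta)\geq\min\{\inf_s(\beta),-1\}$. If $\inf(\beta)\leq-2$, then $\mu=\inf(\beta)$.
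\end{corollary}

\begin{proof}
Suppose that $\mu\leq-2$. The operators $L_a$ and $R_a$ raise the homological degree, so $N\neq JN+NJ$. Lemma~\ref{lem:layer} and Theorems~\ref{th:AGW} and~\ref{th:BT} give $\inf(\beta)=\mu\leq\kappa(\beta)$.

Suppose that $\mu\geq-1$. Then all weights in $\Tr(F)$ are at least $-1$, and all weights in $\epsilon F\epsilon$ are at least $-3$. So $\kappa(\beta)\geq-1$ and $\inf(\beta)\geq-1$.

In both cases $\kappa(\beta)\geq\min\{\inf(\beta),-1\}$. It remains to note that $\kappa$ is a conjugacy invariant.
\end{proof}

\subsection{Traces of bimodules over $\Pi$}
We use torsion classes and bricks, which are standard tools for preprojective algebras (compare \cite{Mi}). Modules are finite-dimensional left modules. A \emph{brick} is a non-zero module whose non-zero endomorphisms are invertible.

The sum over all vertices $i$ of the loop from $i$ through $i+1$ is a nilpotent central element of $\Pi$. It acts as zero on a brick. So bricks are modules over the quotient of $\Pi$ by all loops of length two. This quotient is a string algebra, in which no string turns back. By the classification of \cite{BR}, every brick is an \emph{interval module}. That is, it is one-dimensional at each vertex of an interval and zero elsewhere, and exactly one of the two arrows on each edge of the interval acts non-trivially.

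\begin{proposition}\label{prop:trace}
Let $N$ be a finite-dimensional $\Pi$-bimodule with $N^m\neq0$ for all $m\geq1$. Then $N^m\neq[\Pi,N^m]$ for some $1\leq m\leq(n-1)\binom n2$.
\end{proposition}

\begin{proof}
Let $\mathcal T_m$ be the smallest class of modules which contains $N^m$ and is closed under quotients and extensions. The left module $N^{m+1}$ is a quotient of a sum of copies of $N^m$, so $\mathcal T_{m+1}\subseteq\mathcal T_m$.

Call a non-zero $Y\in\mathcal T_m$ \emph{minimal} if no proper non-zero submodule of $Y$ lies in $\mathcal T_m$. Every non-zero map from a member of $\mathcal T_m$ to such a $Y$ is surjective. In particular $Y$ is a brick. Every member of $\mathcal T_m$ has a filtration with minimal subquotients, so the class is determined by its minimal members. There are finitely many bricks, so $\mathcal T_m=\mathcal T_{m+1}$ for some $m$. Call this class $\mathcal T$. It has non-zero members, since $N^m\neq0$.

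Two different interval modules on the same interval cannot both be minimal. To see this, consider the first edge on which they differ. The part of the interval before that edge is a quotient of one module and a proper submodule of the other. Hence $\mathcal T$ has at most $\binom n2$ minimal members, up to isomorphism.

Let $Y$ be minimal. The modules with no non-zero map to $Y$ form a class closed under quotients and extensions. This class does not contain $Y\in\mathcal T_{m+1}$, so
\[
\Hom(N\otimes_\Pi N^m,Y)\neq0 .
\]
Filter $N^m$ by minimal members. Since $N\otimes_\Pi-$ is right exact, there is a minimal $Y'$ and a non-zero map $N\otimes_\Pi Y'\to Y$. Right exactness also shows that $N\otimes_\Pi-$ sends $\mathcal T_m$ into $\mathcal T_{m+1}$. So this map is surjective.

Now repeat the argument with $Y'$ in place of $Y$. Some minimal member eventually recurs. We obtain an interval module $Z$ and a surjection
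\[
N^r\otimes_\Pi Z\longrightarrow Z,\qquad 1\leq r\leq\textstyle\binom n2 .
\]

View this surjection as a bimodule map $\rho\colon N^r\to\operatorname{End}_{\F}(Z)$. Its image is stable under multiplication by the idempotents of $\Pi$. Since $Z$ is one-dimensional at each vertex of its interval, the image is spanned by matrix units. By surjectivity, every vertex of the interval is the target of one of these units. So some $d\leq n-1$ of them form a cycle, and their product is a diagonal matrix unit. The functional
\[
v_1\otimes\dots\otimes v_d\longmapsto\operatorname{tr}\bigl(\rho(v_1)\cdots\rho(v_d)\bigr)
\]
on $N^{rd}$ therefore takes the value $1$. It vanishes on $[\Pi,N^{rd}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:detect}]
If $\beta$ is conjugate to a positive braid, so are its powers. Corollary~\ref{cor:lower} then gives $\kappa(\beta^m)\geq-1$ for all $m\geq1$.

Suppose now that $\inf_s(\beta)\leq-1$. Since $\inf_s(\beta^m)\geq m\inf_s(\beta)$, the same corollary gives
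\begin{equation}\label{eq:lower}
\kappa(\beta^m)\geq m\,{\inf}_s(\beta)\qquad\text{for all }m\geq1.
\end{equation}

By Theorem~\ref{th:LL}, the number $\tau=t_{\inf}(\beta)$ is negative and has denominator $b\leq\binom n2$. Also, $\beta^{2b}$ has a conjugate $\gamma$ with $\inf(\gamma)=2b\tau\leq-2$. For every $m\geq1$,
\[
m\inf(\gamma)\leq\inf(\gamma^m)\leq t_{\inf}(\gamma^m)=m\inf(\gamma),
\]
so equality holds throughout.

Let $F$, $\mu$ and $N$ be attached to $\gamma$. By Corollary~\ref{cor:lower}, $\mu=2b\tau$. By Theorem~\ref{th:BT}, the complex $\epsilon F^{\otimes m}\epsilon$ has homology in weight $m\mu-2$ for every $m$. Lemma~\ref{lem:layer}(2) then shows that $N^m\neq0$ for every $m$.

Proposition~\ref{prop:trace} provides $m_0\leq(n-1)\binom n2$ with $N^{m_0}\neq[\Pi,N^{m_0}]$. By Lemma~\ref{lem:layer}(1) and Theorem~\ref{th:AGW}, $\kappa(\gamma^{m_0})=m_0\mu$. Put $M=2bm_0$, so that $M\leq n^5$. We have shown that
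\[
\kappa(\beta^M)=M\tau\leq-2 .
\]
This proves the criterion. Moreover $\lfloor\kappa(\beta^M)/M\rfloor=\lfloor\tau\rfloor=\inf_s(\beta)$, which together with \eqref{eq:lower} proves the formula.
\end{proof}

\end{document}
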